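\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\def\Z{\mathbb Z}
\def\Lam{\Lambda}
\def\lam{\lambda}
\def\ep{\epsilon}
\def\sg{\sigma}
\def\ka{\kappa}
\def\pa{\partial}
\def\FP{\mathrm{FP}}
\def\ad{\operatorname{ad}}
\def\SCDer{\operatorname{SCDer}}
\def\Lh{\widehat L}

\begin{document}

\title[Finiteness theorems for extended affine Lie algebras]{Serre presentations and resolutions of finite type for extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A root base provides a finite or affine Lie algebra with a finite presentation and with a free resolution of the trivial module that is finitely generated in each degree (type $\FP_\infty$). Extended affine Lie algebras of nullity at least two have no root base. We show that both conclusions nevertheless hold for those of maximal type, in every type and nullity, unless the central grading group has rank one. In that case the algebra is not even finitely generated. In particular, all toroidal extended affine Lie algebras are finitely presented and of type $\FP_\infty$. We also show that a Lie torus is of type $\FP_n$ if and only if its first $n$ Betti numbers are finite, and that its universal central extension has a finite Serre-type presentation on any reflectable base.
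\end{abstract}

\maketitle

\noindent{\small\it Mathematics Subject Classification. 17B67, 17B65, 17B56.}

\setcounter{section}{-1}
\section{\bf Introduction}

The structure of extended affine Lie algebras is by now well understood (see \cite{AABGP}, \cite{N2}, \cite{N3}). Much less is known about how far they can be described by finite data. In nullity at most one, a root base settles this in two ways. It gives the Serre presentation \cite{GK}. Through the theorem of Garland and Lepowsky \cite{GL}, it also gives finiteness of all the higher syzygies: the algebra is of type $\FP_\infty$. Both arguments use a triangular decomposition with finitely many simple roots, and this is lost in nullity two. Azam, Yamane and Yousofzadeh \cite{AYY2} studied {\it reflectable bases} as a substitute for root bases, with presentations among their motivations; see \cite{ASTY} for types $E_{6,7,8}$. In this work, we extend both finiteness theorems to arbitrary type and nullity.

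The search for presentations goes back to K. Saito's program \cite{Sa}. Serre-type presentations in nullity two and rank at least two were given by Saito and Yoshii \cite{SaY} and by Yamane \cite{Ya}. Azam, Parishani and Tan \cite{APT} took up the nullity two problem with reflectable bases. In arbitrary nullity, \cite{AYY1} gives a finite presentation of the universal central extension of a Lie torus of type other than $A$, $C$ and $BC$. Zelmanov and Zhang \cite{ZZ}, \cite{Z} treat $\mathfrak{sl}_n$ and Tits--Kantor--Koecher algebras in terms of presentations of their coordinate algebras. Mart\'inez, Zelmanov and Zhang \cite{MZZ} give general sufficient conditions, aimed at superconformal algebras, which may apply to further Lie tori. In arbitrary nullity these results concern the core, or central extensions of it, and they stop at relations. We know of no earlier result on higher syzygies in nullity at least two. For polynomial vector fields on affine space, homological finiteness was proved by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}.

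An extended affine Lie algebra is of {\it maximal type} if it contains all the skew centroidal derivations of its centerless core. Every centerless Lie torus is the centerless core of such an algebra. The basic examples are the toroidal algebras
$$(\mathfrak g\otimes A)\oplus(\Omega^1_A/dA)\oplus\{\hbox{divergence-free vector fields}\},$$
where $A$ is a Laurent polynomial ring. Our main result is Theorem \ref{main}:

\smallskip
{\it An extended affine Lie algebra of maximal type and nullity at least two is finitely presented and of type $\FP_\infty$, unless its central grading group has rank one. In that case it is not finitely generated.}
\smallskip

\noindent The exception arises only from certain quantum tori. As a by-product, homology and cohomology with coefficients in any module with finite dimensional weight spaces are finite dimensional in every degree.

The cores behave differently. We show that the only obstruction to finiteness for a Lie torus is its homology with trivial coefficients. This obstruction does occur: the core of a toroidal algebra may be finitely presented and not of type $\FP_3$, although the whole algebra is of type $\FP_\infty$. We do not compute the Betti numbers of Lie tori, and we do not classify the finitely presented algebras of non-maximal type.

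In place of positive roots, we use the fact that a cycle of large degree can be obtained from cycles of smaller degree by the adjoint action. For Lie tori this comes from $\mathfrak{sl}_2$-theory. For the whole algebra it comes from the vanishing of a Toeplitz determinant. The passage to finiteness follows the pattern of Bieri--Strebel \cite{BS}, Bieri--Renz \cite{BR} and Brown \cite{Br} for groups. The separation of large from small factors is modeled on the use of local units in excision \cite{SW}. The recurrence that we use for quantum tori is that of Khudaverdian and Voronov \cite{KV}.

The paper is arranged as follows. In Section 1, we recall the structure theory and prove two lemmas on Lie tori. In Section 2, we show, without using the classification, that a Lie torus is determined up to its center by the multiplication table on a ball of explicit radius; see Theorem \ref{local}. This gives a Serre-type presentation on every reflectable base; see Corollary \ref{serre}. Section 3 contains a criterion for a graded Lie algebra to be of type $\FP_n$; see Theorem \ref{criterion}. In Section 4, we apply it to Lie tori (Theorem \ref{tori}) and to algebras of maximal type (Theorem \ref{main}).

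\section{\bf Lie tori and extended affine Lie algebras}

Throughout this work, $k$ is an algebraically closed field of characteristic zero and $\Lam=\Z\ep_1\oplus\cdots\oplus\Z\ep_\nu$ with $\nu\geq1$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm on $\mathbb R^\nu$. A Lie algebra $M$ is of {\it type} $\FP_n$ if the trivial module has a free resolution over $U(M)$ that is finitely generated in degrees $\leq n$. It is of type $\FP_\infty$ if this holds for all $n$. Type $\FP_1$ is equivalent to finite generation.

Let $M=\bigoplus_{\lam\in\Lam}M^\lam$ be graded. We denote by $C_p(M)=\bigwedge^pM$ the Chevalley--Eilenberg complex, with boundary $\pa$ normalized by $\pa(a\wedge b)=-[a,b]$, and by $H_p(M)$ its homology. Fix a homogeneous basis of $M$. A {\it monomial} is a wedge of basis vectors, called its {\it factors}. The monomials and factors of a chain are those occurring in its expansion. The adjoint action commutes with $\pa$, and
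\begin{equation}\label{cartan}
x\cdot z=-\pa(x\wedge z)\qquad\hbox{for $x\in M$ and every cycle $z$.}
\end{equation}

\begin{DEF}\label{red}
Let $\ka\in\Lam$ and $N\geq1$. A cycle $z$ of degree $\lam$ is {\it $(\ka,N)$-reducible} if $z=\sum_{j=1}^Nx_j\cdot z_j$, where
\begin{itemize}
\item $x_j\in M^{j\ka}$, and $z_j$ is a cycle of degree $\lam-j\ka$;
\item the degrees of the factors of any monomial of $z_j$ are obtained from those of a monomial of $z$ by adding to each some $i\ka$ with $|i|\leq N$.
\end{itemize}
\end{DEF}

\begin{DEF}
Let $\Delta$ be an irreducible finite root system, possibly non-reduced, with $0$ adjoined. A {\it Lie torus} of type $\Delta$ and nullity $\nu$ is a Lie algebra $L=\bigoplus_{\xi\in\Delta,\lam\in\Lam}L_\xi^\lam$, graded by $\Z\Delta\oplus\Lam$, satisfying the following.

(L1) If $\xi\neq0$ and $L_\xi^\lam\neq0$, then $L_\xi^\lam=ke$ and $L_{-\xi}^{-\lam}=kf$, where $[e,f]$ acts on each $L_\eta$ as the scalar $(\eta,\xi^\vee)$.

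(L2) $L_\xi^0\neq0$ for every indivisible $\xi\neq0$.

(L3) The spaces $L_\xi$, $\xi\neq0$, generate $L$, and the degrees occurring in $L$ generate $\Lam$.
\end{DEF}

The universal central extension $\Lh$ of $L$ is again a Lie torus, with the same spaces $L_\xi^\lam$ for $\xi\neq0$ \cite{N1}. The set $R^\times=\{\xi+\lam\mid\xi\neq0,\ L^\lam_\xi\neq0\}$ is the non-isotropic part of a tame irreducible affine reflection system. By the structure theorem for these (\cite{Y2}, \cite[\S1]{AYY2}), $L_\xi^\sg\neq0$ whenever $\xi$ is short and $\sg\in2\Lam$.

Fix a short root $\xi_0$. Let $L_{(i)}$ be the sum of the $L_\xi$ with $(\xi,\xi_0^\vee)=i$, and call $i$ the {\it weight}. Then $|i|\leq4$. For each $\sg\in2\Lam$, (L1) gives $e_\sg\in L_{(2)}^\sg$ and $f_\sg\in L_{(-2)}^{-\sg}$ such that $[e_\sg,f_\sg]$ acts as $i$ on $L_{(i)}$. Moreover,
\begin{equation}\label{zero}
L_{(0)}=\sum_{i\neq0}[L_{(i)},L_{(-i)}].
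\end{equation}
Indeed, the right side together with the $L_{(i)}$, $i\neq0$, spans an ideal. An ideal containing a nonzero $L_\xi$ with $\xi\neq0$ contains, by (L1), each $L_\eta$ with $(\eta,\xi)\neq0$. As $\Delta$ is irreducible, our ideal is $L$. We always take the basis of $L$ to be homogeneous in both weight and degree.

\begin{lem}\label{sl2}
Let $\sg\in2\Lam$. Every homogeneous cycle $z\in C_p(L)$ of nonzero weight is $(\sg,4)$-reducible, with only the term $j=1$ present.
\end{lem}

\begin{proof}
Under $e_\sg$ and $f_\sg$, the space $C_p(L)$ is a sum of simple $\mathfrak{sl}_2$-modules of bounded dimension. On a space of positive weight, $e_\sg f_\sg$ therefore has an inverse of the form $P(e_\sg f_\sg)$ with $P$ a polynomial. So $z=e_\sg\cdot z_1$, where $z_1=f_\sg P(e_\sg f_\sg)z$ is a cycle. These operators move the pair (weight, degree) of a factor by multiples of $(2,\sg)$. As weights lie in $[-4,4]$, the degree moves by $i\sg$ with $|i|\leq4$. For negative weight, use $f_{-\sg}\in L^\sg$ and $e_{-\sg}$ in place of $e_\sg$ and $f_\sg$.
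\end{proof}

\begin{lem}\label{split}
Let $\lam\in\Lam$ and $\theta\in\mathbb R^\nu$. Then $L^\lam$ is spanned by brackets $[a,b]$ of homogeneous elements with $\|\deg a-\theta\|\leq4$. To span $L^\lam_{(0)}$, it suffices to use $a,b$ of nonzero weight. In particular, $\dim L^\lam<\infty$.
\end{lem}

\begin{proof}
Choose $\sg\in2\Lam$ with $\|\sg-\theta\|\leq1$. For nonzero weight, apply Lemma \ref{sl2} with $p=1$. Let $B\subseteq L_{(0)}^\lam$ be the span of the brackets allowed in the statement.

For $\tau\in2\Lam$, the automorphism $n_\tau=\exp(\ad e_\tau)\exp(-\ad f_\tau)\exp(\ad e_\tau)$ maps $L_{(i)}^\mu$ onto $L_{(-i)}^{\mu-i\tau}$. By $\mathfrak{sl}_2$-theory, $n_\tau x-x\in[e_\tau,L_{(-2)}^{\lam-\tau}]$ for $x\in L_{(0)}^\lam$. Hence $n_\tau$ acts trivially on $L_{(0)}^\lam/B$ whenever $\|\tau-\theta\|\leq4$.

Now $n_{\sg\pm2\ep_j}n_\sg$ maps $L_{(i)}^\mu$ onto $L_{(i)}^{\mu\pm2i\ep_j}$. Given homogeneous $a\in L_{(i)}$, $i\neq0$, some product $T$ of these automorphisms satisfies $\|\deg Ta-\theta\|\leq|i|\leq4$. If $[a,b]\in L^\lam_{(0)}$, then $[a,b]\equiv[Ta,Tb]\equiv0$ modulo $B$. We are done by (\ref{zero}).
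\end{proof}

Next let $L$ be centerless. Its centroid is a group algebra $\bigoplus_{\gamma\in\Gamma}k\chi^\gamma$ of a subgroup $\Gamma\subseteq\Lam$, the {\it central grading group}, with $\chi^\gamma$ of degree $\gamma$ \cite{N1}. For $u\in\operatorname{Hom}(\Lam,k)$, let $d_u$ be the derivation acting on $L^\lam$ as $u(\lam)$. The maps $\chi^\gamma d_u$ span a Lie algebra $W$ with
\begin{equation}\label{witt}
[\chi^\gamma d_u,\chi^\delta d_v]=\chi^{\gamma+\delta}\big(u(\delta)d_v-v(\gamma)d_u\big).
\end{equation}
The subalgebra $\SCDer(L)$ of {\it skew centroidal derivations} is spanned by the $\chi^\gamma d_u$ with $u(\gamma)=0$. We need the following known facts.

\begin{thm}\label{neher}
(i) {\rm(\cite{N1}, \cite{N2}, \cite{N3})} Every (tame) extended affine Lie algebra is a $\Lam$-graded algebra $E=L\oplus Z\oplus D$. Here $L$ is a centerless Lie torus, $D$ is a graded subalgebra of $\SCDer(L)$, and $Z$ is the graded dual of $D$. The space $Z$ is an abelian ideal with $E/Z=L\rtimes D$. On $Z$, the algebra $L$ acts trivially and $D$ acts by the coadjoint action. If $D=\SCDer(L)$, then the core $L\oplus Z$ is the universal central extension of $L$.

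(ii) {\rm(\cite{N1}, \cite{BGK}, \cite{BGKN}, \cite{Y1}; see \cite{CNP})} If $\operatorname{rank}\Gamma<\nu$, then $L=\mathfrak{sl}_n(k_q)$, $n\geq2$, graded by way of a quantum torus $k_q=\bigoplus_{\mu\in\Lam}kX^\mu$. In this case $\Gamma=\{\mu\mid X^\mu\hbox{ is central}\}$, and $L^\mu=\mathfrak{gl}_n(k)\otimes X^\mu$ for $\mu\notin\Gamma$.
\end{thm}

We say that $E$ is of {\it maximal type} if $D=\SCDer(L)$. No condition is put on the cocycle $D\times D\to Z$.

\section{\bf Presentations from reflectable bases}

From now on, graded Lie algebras have finite dimensional homogeneous spaces. Put $M^{\leq r}=\bigoplus_{|\lam|\leq r}M^\lam$. Let $P_r(M)$ be the Lie algebra generated by the vector space $M^{\leq r}$, subject to the multiplication table of $M$ for all pairs of degrees $\mu,\mu'$ with $|\mu|,|\mu'|,|\mu+\mu'|\leq r$. This algebra is finitely presented and maps to $M$.

Let $\pi:G\to M$ be a homomorphism. An {\it $n$-section} is a linear map $\iota:M^{\leq n}\to G$ such that $\pi\iota=\mathrm{id}$ and $[\iota a,\iota b]=\iota[a,b]$ whenever $\deg a$, $\deg b$ and their sum have norm $\leq n$. Given one, define $\beta:\bigwedge^2M^{\leq n}\to G$ by $\beta(a\wedge b)=[\iota a,\iota b]$. Then $\beta$ kills every cycle whose degree has norm $\leq n$. By the Jacobi identity,
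\begin{equation}\label{equiv}
[\iota x,\beta(z)]=\beta(x\cdot z)\quad\hbox{if the factors of $z$ lie in }M^{\leq n-|\deg x|}.
\end{equation}
Together these two facts give the following.

\begin{lem}\label{kill}
Let $z$ be a $(\ka,N)$-reducible $2$-cycle of degree $\lam$ with factors in $M^{\leq n-2N|\ka|}$. If $|\lam-j\ka|\leq n$ for $1\leq j\leq N$, then $\beta(z)=0$.\qed
\end{lem}

\begin{lem}\label{extend}
Suppose that $M^\lam=\sum_{|\mu-\lam/2|\leq c}[M^\mu,M^{\lam-\mu}]$ for all $\lam\neq0$. Let $\iota$ be an $n$-section with $n\geq30(c+1)$. Assume that $\beta$ kills every cycle that has factors in $M^{\leq0.9n}$ and degree of norm $\leq n+1$. Then $\iota$ extends to an $(n+1)$-section.
\end{lem}

\begin{proof}
For $|\lam|\leq n+1$, let $B^\lam$ be the span of the $[\iota a,\iota b]$ with $a,b\in M^{\leq0.9n}$ homogeneous of total degree $\lam$. By assumption, $\pi:B^\lam\to M^\lam$ is injective, and it is surjective for $\lam\neq0$. For $|\lam|>n$, define $\iota$ on $M^\lam$ as its inverse. Then $B^\lam\subseteq\iota(M^\lam)$ for all $|\lam|\leq n+1$.

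Let $a\in M^\mu$ and $b\in M^{\mu'}$, where $\mu$, $\mu'$ and $\lam=\mu+\mu'$ have norm $\leq n+1$ and $|\mu'|\leq|\mu|$. It suffices to show that $[\iota a,\iota b]\in B^\lam$, since applying $\pi$ then gives $[\iota a,\iota b]=\iota[a,b]$. This is clear if $|\mu|\leq0.9n$. Otherwise write $\iota a=\sum[\iota a',\iota a'']$, with $\deg a'$ and $\deg a''$ within distance $c$ of $\mu/2$. Then
$$[\iota a,\iota b]=\sum\big([\iota a',[\iota a'',\iota b]]-[\iota a'',[\iota a',\iota b]]\big).$$
We have
$$|\mu'+\mu/2|^2=\tfrac12(|\lam|^2+|\mu'|^2)-\tfrac14|\mu|^2\leq\tfrac34(n+1)^2.$$
So the inner brackets have degrees of norm at most $\frac{\sqrt3}2(n+1)+c\leq0.9n$. If $|\mu'|\leq n$, they equal $\iota[a'',b]$ and $\iota[a',b]$, and the sum lies in $B^\lam$. If $|\mu'|>n$, the same two equalities hold by the case just proved, since $a',a''\in M^{\leq n}$.
\end{proof}

\begin{thm}\label{local}
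Let $L$ be a Lie torus of any type and let $r\geq1000\sqrt\nu$. Then $P_r(L)$ is a perfect central extension of $L$. In particular, $\Lh\cong P_r(\Lh)$ is finitely presented, and $L$ is finitely presented if and only if $\dim H_2(L)<\infty$.
\end{thm}

\begin{proof}
Put $P=P_r(L)$ and $c=4\sqrt\nu$. Apply Lemma \ref{split} repeatedly with $\theta=\lam/2$. It shows that $P$ is perfect, that $P\to L$ is onto, and that $P$ is generated by the homogeneous elements of $L^{\leq2c}$ of nonzero weight.

Let $G$ be the quotient of $P$ by the central elements in the kernel of $P\to L$, and let $\pi:G\to L$ be the induced map. As $P$ is perfect, $\ker\pi$ contains no nonzero central element of $G$. We show that the canonical $r$-section extends indefinitely. The result is a surjective homomorphism $L\to G$ splitting $\pi$, so that $\pi$ is an isomorphism.

Suppose that we have an $n$-section, $n\geq r$. We first claim that $\beta(z)=0$ for every homogeneous $2$-cycle $z$ of nonzero weight with factors in $L^{\leq0.9n+2c}$ and degree $\lam$ satisfying $|\lam|\leq n+1+2c$. We may assume $|\lam|>n$. Take $\sg\in2\Lam$ within distance $\sqrt\nu$ of $10\sqrt\nu\,\lam/|\lam|$. Then
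$$|\lam-j\sg|\leq|\lam|-9\sqrt\nu\leq n\quad(1\leq j\leq4),\qquad 2c+8|\sg|\leq96\sqrt\nu\leq0.1n.$$
So the claim follows from Lemmas \ref{sl2} and \ref{kill}.

Now let $z$ be a cycle as in Lemma \ref{extend}, of weight zero. For each of the above generators $x$, the claim applies to $x\cdot z$, and (\ref{equiv}) gives $[\iota x,\beta(z)]=0$. Thus $\beta(z)$ is a central element of $\ker\pi$, hence zero. By Lemma \ref{extend}, the section extends.

Applying this to $\Lh$, which is centrally closed, gives $\Lh\cong P_r(\Lh)$. Finally $L=\Lh/H_2(L)$, and a central ideal is finitely generated exactly when it is finite dimensional.
\end{proof}

Recall from \cite{AYY2} that $\Pi\subseteq R^\times$ is a {\it reflectable base} if it is minimal with the property $\mathcal W_\Pi\Pi=R^\times$, where $\mathcal W_\Pi$ is generated by the reflections based on $\Pi$. The reflections based on $\xi$ and $\xi+2\ep_j$, for $\xi$ short, generate a group with finitely many orbits on $R^\times$. Hence $R^\times$ has a finite reflectable set, and so every reflectable base is finite.

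\begin{cor}\label{serre}
Let $\Pi$ be a reflectable base for a Lie torus $L$, and choose nonzero root vectors $x_\alpha\in\Lh$, $\alpha\in\pm\Pi$. Then $\Lh$ is presented on these generators by finitely many relations of the two forms
$$Y=0\quad(\gamma\notin R^\times),\qquad\qquad Y=c_YY_\gamma\quad(\gamma\in R^\times).$$
Here $Y$ is a Lie monomial of degree $\gamma=\xi+\lam$ with $\xi\neq0$, $Y_\gamma$ is a fixed Lie monomial of degree $\gamma$ with nonzero value, and $c_Y\in k$.
\end{cor}

\begin{proof}
The subalgebra generated by the $x_\alpha$ is stable under the inner automorphisms that lift the reflections based on $\Pi$. So it contains every non-isotropic root space and equals $\Lh$.

Let $F$ be the free Lie algebra on the $x_\alpha$, and let $I$ be the ideal generated by all relations of the two forms that hold in $\Lh$. By (L1), $F/I\to\Lh$ is injective in all degrees with $\xi\neq0$. Its kernel therefore commutes with the generators. Also $F/I$ is perfect, since $[[x_\alpha,x_{-\alpha}],x_\alpha]$ is a nonzero multiple of $x_\alpha$. Hence $F/I=\Lh$. By Theorem \ref{local}, $I$ is a finitely generated ideal, so finitely many of these relations generate it.
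\end{proof}

\section{\bf Fillings and resolutions of finite type}

Let $\Phi$ be the set of the $2\nu$ coordinate functionals $\pm\ep_j^*$. For $\phi=\pm\ep_j^*$, put $\ep_\phi=\pm\ep_j$. For $t\geq1$, let $M_{\phi\geq t}$ be the subalgebra $\bigoplus_{\phi(\lam)\geq t}M^\lam$. If a monomial $\omega$ has factors of degrees $\mu_1,\ldots,\mu_a$, set
$$\ell_\phi(\omega)=\sum_i\max(\phi(\mu_i),0).$$
For a chain, $\ell_\phi$ is the maximum over its monomials.

For a right $U(M)$-module $V$, let $\pa_V$ be the boundary of the complex $V\otimes C_\bullet(M)$. Each term of $\pa_V$ either replaces two factors by their bracket or removes one factor and lets it act on $V$. We define $\ell_\phi$ on this complex by ignoring $V$. Then $\pa_V$ does not increase $\ell_\phi$.

\begin{DEF}
Let $z$ be a homogeneous $p$-cycle of $M_{\phi\geq1}$. A {\it $(\phi,t,c)$-filling} of $z$ is a chain $y\in C_{p+1}(M_{\phi\geq t})$ of the same degree such that $\pa y=z$ and $\ell_\psi(y)\leq\ell_\psi(z)+c$ for all $\psi\in\Phi\setminus\{\pm\phi\}$. Automatically $\ell_{\pm\phi}(y)=\ell_{\pm\phi}(z)$.

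We say that $M$ has {\it property $F_p(\phi)$} if there is a constant $c$ with the following property. For every $t\geq1$ there is $s\geq t$ such that every homogeneous $p$-cycle of $M_{\phi\geq s}$ has a $(\phi,t,c)$-filling.
\end{DEF}

It is essential that $c$ does not depend on $t$. Taking $y=-\sum x_j\wedge z_j$ and using (\ref{cartan}), we get the following.

\begin{lem}\label{redfill}
Suppose that $\phi(\ka)\geq t$ and that $|\psi(\ka)|\leq m$ for $\psi\neq\pm\phi$. Then every $(\ka,N)$-reducible $p$-cycle of $M_{\phi\geq t+N\phi(\ka)}$ has a $(\phi,t,(p+1)Nm)$-filling.\qed
\end{lem}

For the next lemma, fix $\phi$ and integers $1\leq q\leq a$, $t\geq1$, $w\geq K\geq1$ and $s\geq t+K$. A monomial is {\it in the layer} if $w-K<\ell_\phi\leq w$. A factor of degree $\mu$ is {\it low} if $\phi(\mu)<t$. Let $y\in V\otimes C_a(M)$ satisfy $\ell_\phi(y)\leq w$ and

(A) each monomial of $y$ in the layer has at least $q$ factors in $M_{\phi\geq s}$;

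(B) each monomial of $\pa_Vy$ in the layer has fewer than $a-q$ low factors.

\noindent Let $y_0$ be the part of $y$ in the layer that has exactly $a-q$ low factors. Write
$$y_0=\sum_iv_i\otimes z_i\wedge\omega_i,\qquad z_i\in C_q(M_{\phi\geq s}),$$
where the $(v_i,\omega_i)$ are distinct pairs consisting of a basis vector of $V$ and a monomial in low factors.

\begin{lem}\label{step}
(i) Each $z_i$ is a cycle.

(ii) Suppose that all homogeneous components of the $z_i$ have $(\phi,t+K,c)$-fillings. Then $y$ differs by a boundary from a chain $y'$ with the following properties: $\ell_\phi(y')\leq\ell_\phi(y)$; $\ell_\psi(y')\leq\ell_\psi(y)+c$ for all $\psi$; and each monomial of $y'$ in the layer has at least $q+1$ factors in $M_{\phi\geq t}$.
\end{lem}

\begin{proof}
The boundary never increases the number of low factors, because a bracket of two factors that are not low is not low.

Consider $v\otimes x\wedge\omega$ with $\ell_\phi\leq w$, where $x$ has its factors in $M_{\phi\geq t+K}$ and $\omega$ is a monomial in low factors. We examine the terms of its boundary.
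\begin{itemize}
\item Removing a factor of $x$ lowers $\ell_\phi$ by at least $K$, so the result lies below the layer.
\item Suppose that a factor of $x$ of degree $\mu$ and a factor of $\omega$ of degree $\mu'$ have a low bracket. Then $\phi(\mu')<-K$, and $\ell_\phi$ drops by $\min(\phi(\mu),-\phi(\mu'))\geq K$. Again the result lies below the layer.
\item Every other term involving a factor of $\omega$ has fewer low factors than $\omega$.
\end{itemize}
Thus, modulo monomials that lie below the layer or have fewer low factors,
\begin{equation}\label{lead}
\pa_V(v\otimes x\wedge\omega)\equiv v\otimes\pa x\wedge\omega.
\end{equation}

(i) By (A), the monomials of $y-y_0$ in the layer have fewer than $a-q$ low factors. By (\ref{lead}), the part of $\pa_Vy$ in the layer with $a-q$ low factors is therefore $\sum v_i\otimes\pa z_i\wedge\omega_i$. It vanishes by (B), so $\pa z_i=0$.

(ii) Let $x_i$ be the sum of the fillings of the components of $z_i$. Put $x=\sum v_i\otimes x_i\wedge\omega_i$ and $y'=y-\pa_Vx$. The functions $\ell_\psi$ are additive under wedge products, so $\ell_\phi(x)\leq\ell_\phi(y)$ and $\ell_\psi(x)\leq\ell_\psi(y)+c$. By (\ref{lead}), every monomial of $y'$ in the layer has fewer than $a-q$ low factors.
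\end{proof}

\begin{thm}\label{criterion}
If $M$ has property $F_q(\phi)$ for all $\phi\in\Phi$ and all $1\leq q\leq n$, then $M$ is of type $\FP_n$.
\end{thm}

\begin{proof}
Put $U=U(M)$, and let $X=U\otimes C_\bullet(M)$ be the standard free resolution of $k$. Put $\ell=\max_\phi\ell_\phi$. The chains with $\ell\leq w$ form a subcomplex $X^{\leq w}$, which is finitely generated and free in each degree. Fix $1\leq a\leq n$, and let $c'$ be $a$ times the largest of the constants in the properties $F_q(\phi)$.

\underline{\bf Step 1.} {\it Let $K\geq1$ and let $w$ be sufficiently large. Suppose that $y\in X_a$ has $\ell_\phi(y)\leq w$ and $\ell_\phi(\pa_Uy)\leq w-K$. Then some $y'$ with the same boundary has $\ell_\phi(y')\leq w-K$ and $\ell_\psi(y')\leq\ell_\psi(y)+c'$ for all $\psi$.}

Put $s_{a+1}=1$. For $q=a,\ldots,1$, let $s_q$ be the number that $F_q(\phi)$ assigns to $s_{q+1}+K$. If $w-K\geq as_1$, every monomial in the layer has a factor in $M_{\phi\geq s_1}$. Apply Lemma \ref{step} for $q=1,\ldots,a$ in turn, with $s=s_q$ and $t=s_{q+1}$. Condition (B) holds because $\pa_Uy$ has no monomial in the layer. At the end, a monomial in the layer would have $a+1$ factors. So there is none.

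\underline{\bf Step 2.} {\it For each $w_0$ there is $w_1$ such that every $y\in X_a$ with $\ell(\pa_Uy)\leq w_0$ has the same boundary as a chain of $X^{\leq w_1}$.}

Put $K=4\nu c'+1$, and suppose that $l=\ell(y)$ is large. Apply Step 1 once for each $\phi\in\Phi$, always with $w=l+2\nu c'$. Before $\phi$ is treated, $\ell_\phi$ has grown by at most $2\nu c'$, so Step 1 applies. Afterwards it grows by at most $2\nu c'$ again. The resulting chain therefore has $\ell\leq w-K+2\nu c'=l-1$. Repeat until $l$ falls below a bound depending only on $w_0$.

\underline{\bf Step 3.} We conclude as in \cite{Br}. By Step 2 and the exactness of $X$, for each $w_0$ there is $w_1$ such that $X^{\leq w_0}\to X^{\leq w_1}$ induces zero on reduced homology in degrees $<n$. For any set $I$,
$$\operatorname{Tor}_i^U(U^I,k)=\varinjlim_w\prod_IH_i(X^{\leq w}).$$
This is $k^I$ for $i=0$ and zero for $0<i<n$. By the criterion of Bieri and Eckmann \cite{BE}, these conditions for all $I$ are equivalent to $k$ being of type $\FP_n$ over $U$.
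\end{proof}

\section{\bf Characterization of finiteness properties}

\noindent\underline{\bf Lie tori:}

\begin{thm}\label{tori}
Let $L$ be a Lie torus of any type and nullity, and let $n\geq1$. The following are equivalent.

(a) $L$ is of type $\FP_n$.

(b) $H_q(L)$ is finite dimensional for all $q\leq n$.

(c) For all $q\leq n$, we have $H_q(L)^\lam=0$ for all but finitely many $\lam$.
\end{thm}

\begin{proof}
Only (c)$\Rightarrow$(a) needs proof. By Theorem \ref{criterion}, it suffices to establish $F_p(\phi)$ for all $\phi$, by induction on $p\leq n$. Lemma \ref{split} with $\theta=\lam/2$ gives $F_1(\phi)$, so let $p\geq2$. Lemmas \ref{sl2} and \ref{redfill}, with $\ka=2t\ep_\phi$, show that
\begin{equation}\label{nonzero}
\hbox{homogeneous cycles of $L_{\phi\geq10t}$ of nonzero weight have $(\phi,t,0)$-fillings.}
\end{equation}
It remains to treat weight zero. All $(p+1)$-chains below have weight zero and a fixed degree $\lam$. This is preserved by passing to homogeneous components.

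\underline{\bf Step 1.} {\it There is a constant $c'$ such that for all $K,t\geq1$ there is $s$ with the following property. Let $\phi\in\Phi$ and $w\geq s+K$. Let $y\in C_{p+1}(L)$ have $\ell_\phi(y)\leq w$. Suppose that each monomial of $\pa y$ either has $\ell_\phi\leq w-K$ or has all its factors in $L_{\phi\geq s}$. Then there is $y'$ with $\pa y'=\pa y$ and $\ell_\psi(y')\leq\ell_\psi(y)+c'$ for all $\psi$, such that each monomial of $y'$ either has $\ell_\phi\leq w-K$ or has all its factors in $L_{\phi\geq t}$.}

Put $K'=K+8$, $s^*=10(t+K')$ and $s_p=s^*+K'$. For $q=p-1,\ldots,1$, choose $s_q$ by applying $F_q$ to $s_{q+1}+K$, and put $s=(p+1)s_1$. Apply Lemma \ref{step} with $V=k$ and $a=p+1$, for $q=1,\ldots,p-1$. We may then assume that each monomial of $y$ in the layer has $p$ factors in $L_{\phi\geq s_p}$.

Now use the threshold $t$. By Lemma \ref{step}(i) with $q=p$, the part of $y$ in the layer having a low factor is $\sum z_i\wedge x_i$. Here the $z_i$ are cycles and the $x_i$ are low basis vectors.

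If $x_i$ has weight zero, use Lemma \ref{split} to write $x_i=\sum[x',x'']$, with $x',x''$ of nonzero weight and $\|\deg x'\|\leq4$. Subtracting the boundary of $\pm\sum z_i\wedge x'\wedge x''$ replaces $z_i\wedge x_i$ by a sum of terms
$$\pm(x'\cdot z_i)\wedge x''\qquad\hbox{and}\qquad\pm(x''\cdot z_i)\wedge x'.$$
This raises each $\ell_\psi$ by at most $8$. If $\phi(\deg x'')<-K'$, the terms of the second kind have $\ell_\phi\leq w+8-K'=w-K$. In all other new terms, the first $p$ factors lie in $L_{\phi\geq s^*}$.

Consider the layer $w-K<\ell_\phi\leq w+8$, of thickness $K'$. Each monomial of the new chain in this layer has $p$ factors in $L_{\phi\geq s^*}$, and a low factor, if there is one, has nonzero weight. So the cycles occurring in Lemma \ref{step} for $q=p$ now have nonzero weight. By (\ref{nonzero}), part (ii) of that lemma applies and gives $y'$. The total cost $c'$ does not depend on $K$ or $t$.

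\underline{\bf Step 2.} {\it There is a constant $e_0$ such that every nonzero homogeneous $p$-boundary $z$ of weight zero equals $\pa y$ for some $y$ with $\ell_\psi(y)\leq\ell_\psi(z)+e_0$ for all $\psi$.}

Let $s$ correspond to $K=4\nu c'+1$ and $t=1$ in Step 1, and put $e_0=s+K$. Let $\pa y=z$, and suppose that $e=\max_\psi(\ell_\psi(y)-\ell_\psi(z))$ exceeds $e_0$. Apply Step 1 once for each $\phi$, with $w=\ell_\phi(z)+e+2\nu c'$. A monomial with all its factors in $L_{\phi\geq1}$ has $\ell_\phi=\phi(\lam)\leq\ell_\phi(z)\leq w-K$. So each application achieves $\ell_\phi\leq w-K$. As in the proof of Theorem \ref{criterion}, the full round lowers $e$ by at least one.

\underline{\bf Step 3.} Given $t$, let $s$ correspond to $K=e_0+1$ and $t$ in Step 1. Enlarge $s$ so that $H_p(L)^\lam=0$ whenever $\phi(\lam)\geq s$. Let $z$ be a nonzero $p$-cycle of $L_{\phi\geq s}$, of weight zero and degree $\lam$. Take $y$ as in Step 2, and apply Step 1 with $w=\phi(\lam)+e_0$. This is allowed, since $w-K\geq ps-1\geq s$. Every monomial of degree $\lam$ has $\ell_\phi\geq\phi(\lam)>w-K$. Hence all factors of $y'$ lie in $L_{\phi\geq t}$, and $y'$ is a $(\phi,t,e_0+c')$-filling of $z$.
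\end{proof}

\begin{rem}
Finite presentation is in general the most that one can say about $\Lh$. Let $A=k[\Lam]$ and $L=\mathfrak{sl}_n(k)\otimes A$, with $n,\nu\geq3$. The trace cocycle of \cite{LQ}, with values in $\Omega_A^2/d\Omega_A^1$, is
$$(xa,yb,zc)\mapsto\operatorname{tr}(xyz+xzy)\,a\,db\wedge dc.$$
Evaluate it on the cycles $xa\wedge xb\wedge xc$ with $\operatorname{tr}x^3\neq0$. This shows that $H_3(L)$ is infinite dimensional. The map $H_3(\Lh)\to H_3(L)$ is onto, because $E^2_{1,1}=E^3_{0,2}=0$ in the Hochschild--Serre spectral sequence of $\Lh\to L$. Hence $\Lh$ is not of type $\FP_3$.
\end{rem}

\noindent\underline{\bf Extended affine Lie algebras of maximal type:} Let $E=L\oplus Z\oplus D$ with $D=\SCDer(L)$, and let $g=\operatorname{rank}\Gamma$. Let $E'=Z\rtimes(L\rtimes D)$ be the corresponding split extension.

\begin{lem}\label{toeplitz}
Let $(c_j)_{j\in\Z}$ be elements of a commutative ring that satisfy a recurrence $c_j+a_1c_{j-1}+\cdots+a_mc_{j-m}=0$ for all $j$. Then $c_0^{m+1}$ is a signed sum of products $c_{j_0}\cdots c_{j_m}$ with $j_0>0$, $|j_i|\leq m$ and $\sum j_i=0$.
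\end{lem}

\begin{proof}
The first column of $(c_{r-s})_{0\leq r,s\leq m}$ is a combination of the others, so the determinant vanishes. The identity permutation contributes $c_0^{m+1}$. Every other permutation contributes a product containing some $c_j$ with $j>0$.
\end{proof}

\begin{pro}\label{vector}
Let $\ka\in\Gamma$ and $\lam\in\Lam$ be linearly independent. Then every $p$-cycle of degree $\lam$ of $E'$, or of $D$, is $(\ka,4p^2)$-reducible.
\end{pro}

\begin{proof}
Choose $u$ with $u(\ka)=0$ and $u(\lam)=1$. By (\ref{witt}), the elements $x_j=\chi^{j\ka}d_u$, $j\in\Z$, span an abelian subalgebra $\mathfrak a$ of $D$. As $\mathfrak a$-modules, $E'$ and $D$ are subquotients of $Y=L\oplus W\oplus W'$, where $W'$ is the graded dual of $W$.

On $Y$, the element $x_j$ acts as $T^j(e+jS)$, where $T$, $e$, $S$ commute, $T$ is invertible, and $e$ acts in degree $\mu$ as $u(\mu)$. Indeed, on $L$ take $T=\chi^\ka$ and $S=0$. On $W$ take $T=\chi^\ka$ and $S(\chi^\delta d_v)=-v(\ka)\chi^\delta d_u$. On $W'$ take the transposes of $T$, $-e$ and $-S$. So $x_j$ acts on $Y^{\otimes p}$ as
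$$c_j=\sum_{i=1}^pT_i^j(e_i+jS_i),$$
where the subscript indicates the tensor position.

This sequence satisfies the recurrence with characteristic polynomial $\prod_i(X-T_i)^2$, of order $m=2p$. Lemma \ref{toeplitz} now gives an identity among the operators $x_j$. It passes to the subquotients $C_p(E')$ and $C_p(D)$. Apply it to a cycle $z$ of degree $\lam$, on which $x_0$ acts as $1$. We get $z=\sum_{j=1}^{2p}x_j\cdot z_j$. Here $z_j$ is a sum of terms, each obtained from $z$ by applying $2p$ operators $x_i$ with $|i|\leq2p$.
\end{proof}

\begin{pro}\label{quantum}
Let $k_q$ be a quantum torus, and suppose that $X^\ka$ and $X^\lam$ do not commute. Then every $p$-cycle of $\mathfrak{gl}_n(k_q)$ of degree $\lam$ is $(\ka,p(p+1))$-reducible.
\end{pro}

\begin{proof}
Let $x_j$ be the scalar matrix $(X^\ka)^j$. On $\mathfrak{gl}_n(k_q)^{\otimes p}$ it acts as $P_j=\sum_i(A_i^j-B_i^j)$, where $A_i$ and $B_i$ are left and right multiplication by $X^\ka$ in position $i$. These operators commute. The operator $\Theta=\prod_iB_iA_i^{-1}$ acts in all degrees $\lam+\Z\ka$ as one scalar $\zeta\neq1$.

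Expand $\prod_i(1-xB_i)/(1-xA_i)$ at $x=0$ and at $x=\infty$, and subtract:
$$\sum_{j\in\Z}c_jx^j=\exp\Big(\sum_{j>0}\frac{P_jx^j}j\Big)-\Theta\exp\Big(\sum_{j>0}\frac{P_{-j}x^{-j}}j\Big).$$
This series is annihilated by $\prod_i(1-xA_i)$, so $(c_j)$ satisfies a recurrence of order $p$. We have $c_0=1-\Theta$. For $j>0$, the element $c_j$ is a combination of products $P_{i_1}\cdots P_{i_r}$ with positive indices adding up to $j$. For $j<0$, it is $\Theta$ times a combination of such products with negative indices.

Apply the identity of Lemma \ref{toeplitz} to a cycle $z$ of degree $\lam$. It expresses $(1-\zeta)^{p+1}z$ as a combination of terms $P_{i_1}\cdots P_{i_r}z$ with $i_1>0$, $\sum i_h=0$ and $\sum|i_h|\leq p(p+1)$.
\end{proof}

\begin{thm}\label{main}
Let $E$ be an extended affine Lie algebra of maximal type and nullity $\nu\geq2$, with central grading group $\Gamma$. The following are equivalent.

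(a) $E$ is finitely generated.

(b) $E$ is finitely presented.

(c) $E$ is of type $\FP_\infty$.

(d) $\operatorname{rank}\Gamma\neq1$.

\noindent In particular, these hold whenever the centerless core is finitely generated over its centroid, that is, whenever $\operatorname{rank}\Gamma=\nu$.
\end{thm}

\proof Each of (b) and (c) implies (a).

(a)$\Rightarrow$(d). Let $g=1$. Then $\bigoplus_{\gamma\neq0}D^\gamma$ is abelian by (\ref{witt}), and it is infinite dimensional because $\nu\geq2$. Also $D^0$ preserves each $D^\gamma$. So finitely generated subalgebras of $D$ are finite dimensional, and the quotient $D$ of $E$ is not finitely generated.

(d)$\Rightarrow$(c). Choose the basis of $\Lam$ so that $\ep_1,\ldots,\ep_g$ span $\mathbb Q\Gamma$, and choose $m\geq1$ with $m\ep_1,\ldots,m\ep_g\in\Gamma$. By Theorem \ref{criterion}, it suffices to verify $F_p(\phi)$ for all $p$ and all $\phi=\pm\ep_j^*$.

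\underline{\bf Case I:} $j\leq g$. Then $g\geq2$, so we may pick $i\leq g$ with $i\neq j$. Given $t$, consider the elements $tm\ep_\phi$ and $tm\ep_\phi+m\ep_i$ of $\Gamma$. Every $\lam\neq0$ is linearly independent of one of them. So Proposition \ref{vector} and Lemma \ref{redfill} give $F_p(\phi)$ for $E'$.

The boundary of $E$ is $\pa'+\pa''$. Here $\pa'$ is the boundary of $E'$ and preserves the number of factors in $Z$, while $\pa''$ raises that number by one. Given a cycle of $E$, its component with the fewest factors in $Z$ is a $\pa'$-cycle. Fill this component in $E'$ by a chain $y$ with the same number of factors in $Z$, and subtract $(\pa'+\pa'')y$. The minimal number of factors in $Z$ goes up. After at most $p+1$ rounds nothing is left. Choosing the $p+1$ thresholds successively, we obtain $F_p(\phi)$ for $E$, with $p+1$ times the constant for $E'$.

\underline{\bf Case II:} $j>g$. Then Theorem \ref{neher}(ii) applies, and $\phi$ vanishes on $\Gamma$. Therefore $E_{\phi\geq1}=\mathfrak{gl}_n(k_q)_{\phi\geq1}$ as Lie algebras. Given $t$, the elements $(t+1)\ep_\phi$ and $(t+1)\ep_\phi+\ep_i$, $1\leq i\leq\nu$, generate $\Lam$. If $\phi(\lam)>0$, then $X^\lam$ is not central. So it fails to commute with $X^\ka$ for one of these elements $\ka$. Proposition \ref{quantum} and Lemma \ref{redfill} give $F_p(\phi)$.

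(d)$\Rightarrow$(b). The core $\Lh$ is finitely presented by Theorem \ref{local}, and $E/\Lh=D$. Finite presentation is preserved by extensions, so it suffices to treat $D$. If $g=0$, then $D$ is finite dimensional. Let $g\geq2$, and regard $D$ as graded by $\Gamma\cong\Z^g$. Put $c=\sqrt g+1$. Every ball of radius $c$ contains a lattice point off any given line.

Let $\lam,\mu\in\Gamma$ be independent, and take $u$ with $u(\mu)=0$ and $u(\lam)=1$. By (\ref{witt}), $\ad(\chi^\mu d_u)$ maps $D^{\lam-\mu}$ injectively into $D^\lam$. Both spaces have dimension $\nu-1$, so the map is onto. Thus $D$ satisfies the first hypothesis of Lemma \ref{extend}.

Let $r$ be large, and suppose that we have an $n$-section of $P_r(D)\to D$ with $n\geq r$. Let $z$ be a $2$-cycle with factors in $D^{\leq0.9n}$ and degree $\lam$, where $n<|\lam|\leq n+1$. Take $\ka\in\Gamma$ independent of $\lam$ and within distance $c$ of $(c+1)\lam/|\lam|$. For $r$ large, we have $32|\ka|\leq0.1n$ and $|\lam-j\ka|\leq n$ for $1\leq j\leq16$. Proposition \ref{vector} and Lemma \ref{kill} give $\beta(z)=0$. By Lemma \ref{extend}, the canonical $r$-section extends indefinitely. Hence $D\cong P_r(D)$.\qed

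\begin{cor}
Let $E$ satisfy the conditions of Theorem \ref{main}. Let $V$ be a weight module with finite dimensional weight spaces. Then $H_i(E,V)$ and $H^i(E,V)$ are finite dimensional for all $i$.
\end{cor}

\begin{proof}
Grade $E$ by its roots. By Schanuel's lemma, we may construct step by step a resolution of $k$ by finitely generated graded free modules. It computes $H_i(E,V)$ and $H^i(E,V)$ by graded complexes whose terms are finite dimensional in each weight. The Cartan subalgebra acts trivially on homology and cohomology, so only the weight zero contributes.
\end{proof}

\begin{rem}
The hypothesis of maximal type cannot be dropped. Let $\nu\geq2$ and $\Gamma\neq0$, and take for $D$ only the degree derivations. Then $E$ is the quotient of the finitely generated algebra $\Lh\rtimes D$ by the part of the center of $\Lh$ of nonzero degree. This ideal is a direct sum of infinitely many nonzero ideals, so $E$ is not finitely presented.
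\end{rem}

\end{document}
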